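\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathscr D}
\newcommand{\J}{\mathcal J}
\newcommand{\El}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm e}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}:}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The periodic Wulff problem in higher dimensions}
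\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimizers of the anisotropic perimeter under a volume constraint in flat tori of any dimension $n$. For every lattice, we prove that lamellae are global minimizers in a universal interval of volume fractions around $1/2$, provided the Wulff shape contains an ellipsoid having the same lattice width up to a factor $1+c/n^2$. The order $n^{-2}$ is optimal, and we determine when other minimizers coexist with the lamellae. As a special case we obtain the Cheeger constant of every flat torus. When the Wulff shape is a product of planar convex bodies and segments we find the whole phase diagram, which for $n=2$ is the one of Bonacini and Fiorini. In contrast with the planar case, for every $n\ge3$ there is a lattice for which the cube has no lamellar phase.
\end{abstract}

\maketitle

\section{Introduction}

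Let $\T_\Lambda:=\R^n/\Lambda$ be the flat torus associated with a lattice $\Lambda$. The \emph{periodic Wulff problem} is
\begin{equation}\label{eq:wulff}
I^\phi(M):=\min\{P^\phi(E):E\subset\T_\Lambda,\ |E|=M\},\qquad M\in(0,1).
\end{equation}
Here $\phi$ is a surface tension, that is, the support function of a convex body $K$ (the Wulff shape), and $P^\phi$ is the corresponding anisotropic perimeter. Volumes and perimeters in $\T_\Lambda$ are always divided by $\det\Lambda$. For $n=2$ the problem was solved by Bonacini and Fiorini \cite{BF26}, who extended the classical isotropic result \cite{HHM99}. They proved that a minimizer can always be found among droplets, lamellae and complements of reflected droplets, and that a lamella is optimal at $M=1/2$ whenever $K$ is symmetric.

For $n\ge3$, most of what is known concerns the Euclidean perimeter and rectangular lattices. In the cubic torus lamellae are optimal at $M=1/2$ by a theorem of Hadwiger \cite{Had72}, and near $M=1/2$ by \cite{AFM13,Gla24}. Yu \cite{Yu26} has recently shown that this holds for $|M-1/2|\le0.0144$ in every dimension. After the partial results of \cite{Mil24}, complete solutions for the cubic three-torus were given in \cite{OAI26,DLL26}. General lattices are less understood. Spheres, cylinders and planes are not always optimal \cite{HHT26}, and even at $M=1/2$ only estimates seem to be available \cite{Mil26}. In the anisotropic case, the cube and the cross-polytope with $\Lambda=\Z^n$ are covered by the work of Bollob\'as and Leader on discrete tori \cite{BL90,BL91}.

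\medskip
The purpose of this paper is to extend the results of \cite{BF26} to every dimension, and to show where such an extension has to stop. We find that:
\begin{enumerate}
\item the lamellar phase is present for every lattice if $K$ is an ellipsoid, or close to one, in an interval of volumes which does not shrink with the dimension;
\item the phase diagram can be computed completely for products of planar bodies;
\item the planar classification is false in general for $n\ge3$, even for smooth symmetric Wulff shapes (Proposition~\ref{prop:cube}).
\end{enumerate}

To state the results, let $\Lambda^\circ:=\{z:z\cdot\Lambda\subset\Z\}$ be the polar lattice. For $z\in\Lambda^\circ\setminus\{0\}$ the \emph{lamella}
\[
L^z_M:=\{x\in\T_\Lambda:z\cdot x\in(0,M)+\Z\}
\]
has volume $M$ and perimeter $\phi(z)+\phi(-z)$. The least of these perimeters is the \emph{lattice width}
\[
w(K):=\min_{z\in\Lambda^\circ\setminus\{0\}}\big(\phi(z)+\phi(-z)\big),
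\]
and $\D(K)$ denotes the set of the vectors $z$ attaining the minimum. Our main result reads as follows.

\begin{thm}\label{thm:main}
There is an absolute constant $\eps_0>0$ with the following property. Let $n\ge2$, let $\Lambda\subset\R^n$ be any lattice, and let $\phi$ be a surface tension whose Wulff shape $K$ contains an ellipsoid $\El$ with
\begin{equation}\label{eq:hyp}
w(K)\le\Big(1+\frac{\eps_0}{n^2}\Big)\,w(\El).
\end{equation}
If $|M-\frac12|\le\eps_0$, then the lamellae $L^z_M$, $z\in\D(K)$, solve problem \eqref{eq:wulff}.
\end{thm}

No smoothness or symmetry of $K$ is required. The order $n^{-2}$ in \eqref{eq:hyp} is optimal: the theorem is false with $2500/n^2$ in place of $\eps_0/n^2$ (Proposition~\ref{prop:sharp}).

To our knowledge the result is new already for the Euclidean perimeter and $M=1/2$. If $\ell$ is the length of a shortest nonzero vector of $\Lambda^\circ$, it shows that the Cheeger constant of $\T_\Lambda$ is exactly $4\ell$; the lower bound given by Buser's inequality, as recorded in \cite{Mil26}, is $2\sqrt\pi\,\ell$. For an arbitrary symmetric $K$, John's theorem provides an ellipsoid with $\El\subset K\subset\sqrt n\,\El$. Applying Theorem~\ref{thm:main} to $\El$, we get
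\begin{equation}\label{eq:john}
\frac{w(K)}{\sqrt n}\le I^\phi(M)\le w(K)\qquad\text{for }|M-\tfrac12|\le\eps_0,
\end{equation}
and the lower bound is optimal up to a factor $\sqrt2$ (Remark~\ref{rem:cross}).

The proof of Theorem~\ref{thm:main} has three parts. First, the distance from a Euclidean minimizer yields a test function for the spectral gap, and hence a sharp form of Buser's inequality. The tool here is the volume comparison of Heintze and Karcher \cite{HK78}, used as in \cite[Appendix~C]{Gro99}; test functions of this kind appear in \cite{Bus82} and in work of Agol and Benson \cite{Ben15}. Second, we show that if equality almost holds then the test function is close to a single plane wave, uniformly in the dimension and in the lattice. A selection principle in the spirit of \cite{CL12,AFM13} transfers this to all sets of almost minimal perimeter. Third, we prove that no set close to a lamella has smaller anisotropic perimeter, by slicing as in \cite{Ros05,Mil24} and calibrating the resulting one-dimensional problem. The combination of a stability statement with local minimality is also the scheme of \cite{AFM13,Yu26}. The dimension-free estimates of \cite{Gla24,Yu26} rely on Gaussian transport and on the product structure of the cube, which a general torus does not have.

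The next theorem extends the uniqueness criterion of \cite[Theorem~1.2]{BF26} to this regime.

\begin{thm}\label{thm:uniq}
Under the assumptions of Theorem~\ref{thm:main}, problem \eqref{eq:wulff} has minimizers other than the lamellae $L^z_M$, $z\in\D(K)$, up to translations and null sets, if and only if there exist $z\in\D(K)$ and $v\in\Lambda^\circ\setminus\R z$ such that $t\mapsto\phi(z+tv)$ is affine near $t=0$. If so, there are infinitely many of them.
\end{thm}

For $n=2$ the condition says that $\phi$ is linear near $z$. For $n\ge3$ it is arithmetic, since $\phi$ has to be affine in a rational direction. It never holds for the Euclidean perimeter.

Our last theorem covers the whole range of volumes. Let $\Lambda=\Z^n$ and $K=K_1\times\dots\times K_p$, where $K_i\subset\R^{n_i}$ and $n_i\in\{1,2\}$. Set
\[
\beta_i(0):=1,\qquad\beta_i(1):=w(K_i),\qquad\beta_i(2):=|K_i|.
\]
For a nonzero multi-index $\mathbf d=(d_1,\dots,d_p)$ with $0\le d_i\le n_i$, we write $d:=\sum_id_i$ and $\beta(\mathbf d):=\prod_i\beta_i(d_i)$.

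\begin{thm}\label{thm:prod}
Let $K=K_1\times\dots\times K_p$ be as above, with arbitrary convex bodies $K_i$. Then for every $M\in(0,1)$
\begin{equation}\label{eq:prod}
I^\phi(M)=\min_{\mathbf d}\ d\,\beta(\mathbf d)^{1/d}\min\{M,1-M\}^{1-1/d}.
\end{equation}
If $M\le1/2$ and $\mathbf d$ attains the minimum, a minimizer is $E=E_1\times\dots\times E_p$. Here $E_i$ has volume $M_i:=\beta_i(d_i)\,(M/\beta(\mathbf d))^{d_i/d}$ and is the whole torus, an optimal lamella, or a dilation of $K_i$, according as $d_i=0$, $1$ or $2$. The set $(-E)^c$ is a minimizer of volume $1-M$.
\end{thm}

The case $p=1$, $n=2$ is \cite[Theorem~1.1]{BF26}, which we use as the basis of an induction. The case of the cube is due to Bollob\'as and Leader \cite{BL91}, and our reduction to boxes follows their idea; see also \cite{DS24} for general product graphs.

We do not determine the endpoints of the lamellar phase in Theorem~\ref{thm:main}. Our proof gives no numerical value for $\eps_0$, so that for the Euclidean cubic torus the statement of \cite{Yu26} is more precise. The disk in the hexagonal two-torus shows that $\eps_0\le\frac12-\frac2{\sqrt3\,\pi}$. The full phase diagram of a general Wulff shape remains open for $n\ge3$.

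\subsection*{Structure of the paper}
Section~\ref{sec:prel} fixes the notation and lists the results we quote. Theorems~\ref{thm:main} and \ref{thm:prod} are proved in Sections~\ref{sec:main} and \ref{sec:prod}. Section~\ref{sec:ex} contains the counterexamples, and Section~\ref{sec:uniq} the proof of Theorem~\ref{thm:uniq}.

\section{Preliminaries}\label{sec:prel}

\subsection{Surface tensions and the anisotropic perimeter}
A convex body $K$ is a compact convex set with the origin in its interior, and its support function is $\phi(\xi):=\max_{x\in K}x\cdot\xi$. For a set of finite perimeter $E\subset\T_\Lambda$, with reduced boundary $\partial^*E$ and outer normal $\nu_E$,
\[
P^\phi(E):=\frac1{\det\Lambda}\int_{\partial^*E}\phi(\nu_E)\,d\Ha^{n-1}.
\]
We refer to \cite{AFP00,Mag12} for the general theory. Minimizers of \eqref{eq:wulff} exist by compactness and lower semicontinuity. When $K$ is the Euclidean unit ball $B$ we write $P$ and $I$ for $P^\phi$ and $I^\phi$. We set $I^\phi(0)=I^\phi(1)=0$.

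The perimeter is monotone in $K$. It does not change when $K$ is translated, or when the same invertible linear map is applied to $E$, $K$ and $\Lambda$. Dilating $E$ and $\Lambda$ by a factor $s$ divides it by $s$. The lattice width has the same properties. Since $P^\phi((-E)^c)=P^\phi(E)$, we have $I^\phi(M)=I^\phi(1-M)$.

Given $E$ and a unit vector $e$, there are polyhedral sets $E_j$, with no facet orthogonal to $e$, such that $|E_j\Delta E|\to0$ and $P^\phi(E_j)\to P^\phi(E)$. This follows from the usual polyhedral approximation, Reshetnyak's continuity theorem and a small displacement of the vertices.

\subsection{The spectral gap}
The characters of $\T_\Lambda$ are the functions $\eu^{ik\cdot x}$, with $k$ in the lattice of frequencies $\Gamma:=2\pi\Lambda^\circ$. Integrals over $\T_\Lambda$ are taken with respect to the probability measure. Thus
\begin{equation}\label{eq:poinc}
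\int|\nabla f|^2\ge\lambda\int\Big|f-\int f\Big|^2,\qquad\lambda:=\min_{k\in\Gamma\setminus\{0\}}|k|^2,
\end{equation}
and $w(B)=\sqrt\lambda/\pi$. Tensors are measured in the Hilbert--Schmidt norm.

\subsection{Known results}
The following statement is standard; see \cite[Chapters~17, 21 and 28]{Mag12}. Its last assertion holds because a minimizing cone contained in a half-space is a half-space, as observed in \cite[Appendix~C]{Gro99}.

\begin{thm}[Regularity]\label{thm:reg}
Let $n\ge2$, $\psi\in C^\infty(\T_\Lambda)$ and $M\in(0,1)$. The functional $P(F)+\int_F\psi$ has a minimizer among the sets of volume $M$. Up to a null set, any minimizer $F$ is open, $\partial^*F$ is a smooth hypersurface, relatively open in $\partial F$, and $\Ha^{n-1}(\partial F\setminus\partial^*F)=0$. There is $H\in\R$ such that the sum of the principal curvatures of $\partial^*F$ equals $H-\psi$. A point of $\partial F$ which is nearest to some point outside $\partial F$ belongs to $\partial^*F$.
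\end{thm}

\begin{thm}[Bayle \cite{Bay04}]\label{thm:bayle}
On a closed connected Riemannian manifold of dimension $n\ge2$ with nonnegative Ricci curvature, the function $I^{n/(n-1)}$ is concave. In particular $I(M)\ge(2M)^{1-1/n}I(1/2)$ for $M\le1/2$.
\end{thm}

\begin{thm}[Bonacini--Fiorini {\cite[Theorem~1.1]{BF26}}]\label{thm:BF}
For every convex body $K\subset\R^2$, with $\Lambda=\Z^2$,
\[
I^\phi(M)=\min\Big\{w(K),\,2\sqrt{|K|\min\{M,1-M\}}\Big\}.
\]
For $M\le1/2$, a minimizer is an optimal lamella when the first term is minimal, and an embedded dilation of $K$ when the second one is. If $K$ is symmetric, then $I^\phi(1/2)=w(K)$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The isotropic case at half volume}
We call a function $g:\T_\Lambda\to[0,1]$ \emph{uniform} if it is Lipschitz and $|\{g<v\}|=v$ for all $v\in[0,1]$.

\begin{lem}\label{lem:HK}
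Let $F$ and $H$ be as in Theorem~\ref{thm:reg}, with $|\psi|\le\sigma$, and define
\[
p_*(v):=P(F)+H(v-M)+\sigma|v-M|.
\]
Then $p_*\ge0$ on $[0,1]$, and there is a uniform function $g$ such that $F=\{g<M\}$ up to a null set and $|\nabla g|\le p_*(g)$ almost everywhere.
\end{lem}

\begin{proof}
Let $d_F$ be the signed distance from $\partial F$, negative in $F$. For $x\in\partial^*F$, let $\kappa_i(x)$ be the principal curvatures, and let $T_x$ be the interior of the interval $\{t:d_F(x+t\nu_F(x))=t\}$. Put $j_x(t):=\prod_i(1+t\kappa_i(x))$ for $t\in T_x$, where all factors are positive, and $j_x(t):=0$ otherwise. The map $(x,t)\mapsto x+t\nu_F(x)$, $t\in T_x$, is injective, and its image has full measure by the last assertion of Theorem~\ref{thm:reg}. By the area formula, $V(t):=|\{d_F<t\}|$ has the density
\[
\rho(t)=\frac1{\det\Lambda}\int_{\partial^*F}j_x(t)\,d\Ha^{n-1}(x).
\]
On $T_x$ the derivative $(\log j_x)'=\sum_i\kappa_i/(1+t\kappa_i)$ is at most $H+\sigma$ for $t>0$, and at least $H-\sigma$ for $t<0$. Hence
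\[
j_x(t)\le1+(H+\sigma)\int_0^tj_x\quad(t>0),\qquad j_x(t)\le1+(\sigma-H)\int_t^0j_x\quad(t<0).
\]
These inequalities persist outside $T_x$, where the right-hand sides are constant and nonnegative. Integrating in $x$ and using $V(0)=M$, we obtain $0\le\rho(t)\le p_*(V(t))$ for $t\ne0$. So $V$ is Lipschitz, $p_*\ge0$ on $[0,1]$, and $g:=V\circ d_F$ has the required properties.
\end{proof}

\begin{lem}\label{lem:1D}
Let $p$ be a positive affine function on $[0,1]$ with slope $H$, and let $L:=\int_0^1dv/p(v)$. If a uniform function $g$ satisfies $|\nabla g|\le p(g)$, then
\[
\lambda\le\frac{H^2}4+\frac{\pi^2}{L^2}\le\pi^2p(1/2)^2-H^2 .
\]
\end{lem}

\begin{proof}
The function $S:=\int_0^gdv/p(v)$ is $1$-Lipschitz, and its law is $p(0)\eu^{Hs}ds$ on $[0,L]$. The function
\[
U(s):=\eu^{-Hs/2}\Big(\cos\frac{\pi s}L+\frac{HL}{2\pi}\sin\frac{\pi s}L\Big)
\]
solves $U''+HU'=-(H^2/4+\pi^2/L^2)U$ with $U'(0)=U'(L)=0$. Therefore $U\circ S$ has mean zero, and \eqref{eq:poinc} gives the first inequality.

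The second one is an identity if $H=0$. Otherwise let $y:=HL/2$. From $p(1)=p(0)\eu^{HL}$ we get $p(1/2)=\frac H2\coth y$. Moreover
\[
\frac1{\sinh^2y}-\frac1{y^2}=2\sum_{j\ge1}\frac{y^2-\pi^2j^2}{(y^2+\pi^2j^2)^2}\ge-2\sum_{j\ge1}\frac1{\pi^2j^2}=-\frac13,
\]
that is, $y^{-2}\le\coth^2y-\frac23$. Thus $\pi^2/L^2=\pi^2H^2/(4y^2)\le\pi^2p(1/2)^2-\pi^2H^2/6$, and we conclude since $\frac{\pi^2}6-\frac14>1$.
\end{proof}

From now on $m_0:=10^{-4}$.

\begin{prop}\label{prop:cheeger}
On every flat torus,
\[
I(M)\ge\frac2\pi\sqrt\lambda\,M\quad\text{for }M\le\frac12,\qquad I(M)\ge\frac32\sqrt\lambda\,M\quad\text{for }M\le m_0.
\]
In particular $I(1/2)=\sqrt\lambda/\pi=w(B)$.
\end{prop}

\begin{proof}
On a circle $I=\sqrt\lambda/\pi$ on $(0,1)$, so we may assume $n\ge2$. Apply Lemma~\ref{lem:HK} with $\psi=0$ and $\sigma=0$. Then $p_*$ is affine and nonnegative, and $p_*(M)=I(M)$. Lemma~\ref{lem:1D}, applied to $p_*+\tau$ with $\tau\downarrow0$, gives $p_*(1/2)\ge\sqrt\lambda/\pi$. The first inequality follows because $p_*(M)=2Mp_*(1/2)+(1-2M)p_*(0)$.

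Let $h:=I(M)/M$. From $(1-M)p_*(0)+Mp_*(1)=hM$ we get $p_*(0)\le2hM$ and $p_*(1)\le h$, so that $p_*(v)\le h(2M+v)$. For $M\le m_0$, Lemma~\ref{lem:1D} yields
\[
\lambda\le h^2\Big(\frac14+\frac{\pi^2}{\log^2(1+\frac1{2M})}\Big)\le h^2\Big(\frac14+\frac{\pi^2}{\log^25001}\Big)\le\frac49h^2.\qedhere
\]
\end{proof}

\subsection{Dimension-free stability}

\begin{prop}\label{prop:stab}
For every $\eta>0$ there is $\delta>0$, depending only on $\eta$, such that the following holds on every flat torus with $n\ge2$ and $\lambda=1$. If $\big||E|-\frac12\big|\le\delta$ and $P(E)\le(1+\delta)/\pi$, then there are $k\in\Gamma$ with $1\le|k|\le1+\eta$ and $b\in\R$ such that
\[
|E\,\Delta\,\{\cos(k\cdot x+b)>0\}|<\eta.
\]
\end{prop}

\begin{proof}
Consider a sequence of tori, of arbitrary dimensions, and of sets $E$ satisfying the assumptions with $\delta\to0$. It is enough to prove the conclusion for all late terms. We omit the index of the sequence, and we write $X\approx Y$ when $\|X-Y\|_{L^2}\to0$. The proof has four steps.

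\step{Step one (a test function)} let $M:=|E|$ and $\sigma:=\sqrt\delta$. Choose a smooth $\psi$ with $|\psi|\le\sigma$ and $\|\psi-\sigma(1-2\cdot\1_E)\|_{L^1}\le\delta$, and let $F$ be a minimizer as in Theorem~\ref{thm:reg}. Comparison with $E$ gives
\[
P(F)+\sigma|E\Delta F|\le P(E)+\delta\le\frac1\pi+2\delta,
\]
while $P(F)\ge\frac1\pi-\delta$ by Proposition~\ref{prop:cheeger}. Hence $|E\Delta F|\le3\sqrt\delta$ and $P(F)\to1/\pi$.

Let $g$ be given by Lemma~\ref{lem:HK}. The affine function $p(v):=P(F)+\sigma+H(v-M)$ is strictly larger than $p_*$, hence positive, on $[0,1]$. This shows that $H$ is bounded, and so $p(1/2)\to1/\pi$. By Lemma~\ref{lem:1D}, $1+H^2\le\pi^2p(1/2)^2$. Thus $H\to0$ and $|\nabla g|\le(1+o(1))/\pi$.

The function $f:=\cos(\pi g)$ satisfies $\int f=0$, $\int f^2=\frac12$ and $|\nabla f|^2+f^2-1\le o(1)$ pointwise. The left-hand side of this inequality has nonnegative integral by \eqref{eq:poinc}. Therefore
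\begin{equation}\label{eq:f}
\big\||\nabla f|^2+f^2-1\big\|_{L^1}\to0,\qquad\sum_{k\in\Gamma\setminus\{0\}}(|k|^2-1)\,|\hat f(k)|^2\to0.
\end{equation}

\step{Step two (smoothing)} define $u$ by $\hat u(k):=\eu^{1-|k|^2}\hat f(k)$. By \eqref{eq:f} and Plancherel's identity,
\begin{equation}\label{eq:u}
\|u-f\|_{H^1}\to0,\qquad\nabla^j(\Delta u+u)\approx0\quad\text{for each }j\ge0.
\end{equation}
We also have $u(x)=\eu\,\mathbb E f(x+\sqrt2Z)$, with $Z$ a standard Gaussian vector. Integrating by parts,
\[
\partial^\alpha u(x)=\eu\,2^{-|\alpha|/2}\,\mathbb E\big[f(x+\sqrt2Z)\,\mathrm{He}_\alpha(Z)\big],
\]
where the Hermite polynomials $\mathrm{He}_\alpha/\sqrt{\alpha!}$ are orthonormal. Since $|f|\le1$, Bessel's inequality gives
\[
a_j:=|\nabla^ju|^2=\sum_{|\alpha|=j}\frac{j!}{\alpha!}(\partial^\alpha u)^2\le\eu^2j!\,.
\]
By the Leibniz rule and the Cauchy--Schwarz inequality, each tensor $\nabla^ia_j$ is then bounded pointwise by a constant depending only on $i$ and $j$. For any smooth function $s$ we have $\|\Delta s\|_2^2\le\|s\|_2\|\nabla^4s\|_2$ and $\|\nabla s\|_2^2\le\|s\|_2\|\Delta s\|_2$. So if $s$ is a fixed linear combination of $1$ and the $a_j$, then $s\approx0$ implies $\nabla s\approx0$ and $\Delta s\approx0$.

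By \eqref{eq:f}, \eqref{eq:u} and the pointwise bounds, $a_0+a_1\approx1$. By \eqref{eq:u}, $\frac12\Delta a_j\approx a_{j+1}-a_j$. Taking the gradient and the Laplacian of $a_0+a_1-1$, we obtain
\begin{equation}\label{eq:id1}
\nabla^2u\,\nabla u\approx-u\nabla u,\qquad a_2\approx a_0.
\end{equation}
Doing the same with $a_2-a_0$, we obtain
\begin{equation}\label{eq:id2}
\nabla a_2\approx2u\nabla u,\qquad a_3\approx a_1.
\end{equation}

\step{Step three (an almost constant tensor)} let $Q:=\nabla u\otimes\nabla u-u\nabla^2u$, so that
\[
\partial_lQ_{ij}=u_{il}u_j+u_iu_{jl}-u_lu_{ij}-u\,u_{ijl}.
\]
Expanding the squares and using \eqref{eq:id1} and \eqref{eq:id2},
\begin{align*}
|\nabla Q|^2&=3a_1a_2+a_0a_3-2|\nabla^2u\,\nabla u|^2-u\nabla u\cdot\nabla a_2\approx(3+1-2-2)\,a_0a_1=0,\\
|Q|^2&=a_1^2-2u\,\nabla u\cdot\nabla^2u\,\nabla u+a_0a_2\approx(a_0+a_1)^2\approx1.
\end{align*}
Applying \eqref{eq:poinc} to the entries of $Q$, we find that the matrix
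\[
N:=\int Q=2\sum_k|\hat u(k)|^2\,k\otimes k
\]
satisfies $|N|\to1$. It is positive semidefinite and $\tr N=2\int a_1\to1$. Its largest eigenvalue lies between $|N|^2/\tr N$ and $\tr N$, so it tends to $1$. For a corresponding unit eigenvector $e$ we get
\begin{equation}\label{eq:conc}
\sum_k|\hat u(k)|^2\big(|k|^2-(k\cdot e)^2\big)\to0.
\end{equation}

\step{Step four (conclusion)} let $|k|\ge1$. Then $\dist(k,\{\pm e\})^2=|k|^2-2|k\cdot e|+1$ is at most $|k|^2-1$ if $|k\cdot e|\ge1$, and at most $2(|k|^2-(k\cdot e)^2)$ otherwise. By \eqref{eq:f} and \eqref{eq:conc},
\[
\sum_k|\hat u(k)|^2\dist(k,\{\pm e\})^2\to0,\qquad\text{while}\quad\sum_k|\hat u(k)|^2\to\tfrac12.
\]
The points of $\Gamma$ have mutual distance at least $1$, so at most one of them lies in the open ball of radius $1/2$ about $e$. Hence for late terms there is such a point $k$, with $|k|\to1$ and $|\hat u(k)|\to1/2$, and the frequencies other than $\pm k$ carry vanishing mass. This means that $f\approx u\approx\cos(k\cdot x+b)$ for suitable $b$. Finally, $F=\{f>\cos\pi M\}$ with $\cos\pi M\to0$, and the law of $\cos(k\cdot x+b)$ is fixed and has no atoms. Therefore $|F\Delta\{\cos(k\cdot x+b)>0\}|\to0$, and the same holds for $E$.
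\end{proof}

\subsection{The general case}
Assume $\lambda=1$ and $B\subset K$. Fix $k\in\Gamma$ with $1\le|k|\le11/10$, and put
\[
e:=\frac k{|k|},\qquad\eps:=\frac{10^{-6}}{n^2},\qquad s_\pm:=\min\{\phi(\pm e),1+\eps\}.
\]
The vector $k$ is primitive in $\Gamma$. Hence the fibers $Y_t:=\{k\cdot x\equiv t\}$, $t\in\R/2\pi\Z$, are translates of a connected flat torus of dimension $n-1$. For a set $E$, we denote by $m(t)$ the fraction of $Y_t$ occupied by $E$.

\begin{lem}\label{lem:local}
Let $E$ be a polyhedral set with no facet orthogonal to $e$. Assume that $|E\Delta\{\cos(k\cdot x+b)>0\}|<10^{-6}$ for some $b\in\R$. Then
\[
2\pi P^\phi(E)\ge|k|(s_++s_-)+\tfrac14\big(\min m+1-\max m\big).
\]
\end{lem}

\begin{proof}
We first estimate the energy of a single slice, and then calibrate.

\step{Step one (slicing)} the frequencies of the fiber are the projections of $\Gamma$ onto $e^\perp$. A nonzero one is the projection of some $\gamma\in\Gamma\setminus\{0\}$ with $|\gamma\cdot e|\le|k|/2$. So the spectral gap of the fiber is at least $1-|k|^2/4\ge(5/6)^2$. Let $J$ be the Euclidean profile of the fiber. By Proposition~\ref{prop:cheeger} and Theorem~\ref{thm:bayle} (for $n=2$, because $J$ is constant),
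\begin{equation}\label{eq:J}
J(v)=J(1-v)\ge J_*(v):=\max\Big\{\frac54v,\ \frac14v^{1-1/n}\Big\}\qquad\text{for }0\le v\le m_0.
\end{equation}

The function $m$ is Lipschitz. By the coarea formula, the normalized surface measure of $\partial E$ has the form $\frac1{2\pi}\,d\sigma_t\,dt$, with $\sigma_t$ concentrated on $Y_t$. Let $\nu'$ be the component of $\nu=\nu_E$ orthogonal to $e$. For almost every $t$,
\begin{equation}\label{eq:slice}
\int\nu\,d\sigma_t=-m'(t)\,k,\qquad\int|\nu'|\,d\sigma_t\ge J(m(t)).
\end{equation}
The identity is the divergence theorem applied to functions of $k\cdot x$. The second integral is the normalized perimeter of $E\cap Y_t$ in $Y_t$.

Let $B':=B\cap e^\perp$, and for $r\in[0,1]$ define
\[
\alpha_\pm(r):=\max\{\pm x\cdot e:x+rB'\subset K\}.
\]
If $x+rB'\subset K$, then $\phi(\nu)\ge x\cdot\nu+r|\nu'|$. By \eqref{eq:slice}, for every $r\in[0,1]$,
\begin{equation}\label{eq:cal}
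\int\phi(\nu)\,d\sigma_t\ge|k|\,|m'(t)|\,\alpha_\pm(r)+rJ(m(t)),
\end{equation}
with the sign $+$ if $m'(t)\le0$ and $-$ otherwise. The functions $\alpha_\pm$ are concave, with $\alpha_\pm(0)\ge s_\pm$ and $\alpha_\pm(r)\ge\sqrt{1-r^2}$. It follows that
\begin{equation}\label{eq:alpha}
\alpha_\pm(r)\ge s_\pm-\big(1-\sqrt{1-r^2}\big)-2\sqrt\eps\,r.
\end{equation}
Indeed, for $r\ge\sqrt\eps$ it suffices to note that $s_\pm-1\le\sqrt\eps\,r$. For $r\le\sqrt\eps$ we use concavity and $\alpha_\pm(\sqrt\eps)\ge1-\eps\ge s_\pm-2\eps$.

\step{Step two (calibration)} by assumption and Markov's inequality, each of the sets $\{m\le m_0\}$ and $\{m\ge1-m_0\}$ has length at least $\pi-2\pi\cdot10^{-6}/m_0>3$. Set
\[
\mu_0:=\min m,\qquad\mu_1:=1-\max m,\qquad c_i:=J_*(\mu_i),\qquad r_i(v):=\frac{c_i}{J_*(v)}\quad(\mu_i\le v\le m_0),
\]
with $r_i:=0$ if $\mu_i=0$. Let $r(v)$ be equal to $r_0(v)$ on $[\mu_0,m_0]$, to $r_1(1-v)$ on $[1-m_0,1-\mu_1]$, and to $0$ in between. We integrate \eqref{eq:cal} with $r=r(m(t))$. Since $m$ is periodic, it crosses every level of $(\mu_0,1-\mu_1)$ in both directions. Using $\alpha_\pm\ge0$, \eqref{eq:J} and \eqref{eq:alpha}, we obtain
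\begin{align*}
2\pi P^\phi(E)&\ge|k|\int_{\mu_0}^{1-\mu_1}(\alpha_++\alpha_-)(r(v))\,dv+3(c_0+c_1)\\
&\ge|k|\,(s_++s_--D_0-D_1)+3(c_0+c_1),
\end{align*}
where
\[
D_i:=(2+2\eps)\mu_i+2\int_{\mu_i}^{m_0}\Big(1-\sqrt{1-r_i^2}+2\sqrt\eps\,r_i\Big)dv.
\]
Let $v_i:=\frac45c_i\ge\mu_i$. Since $r_i(v)\le\min\{1,v_i/v\}$,
\[
\mu_i+\int_{\mu_i}^{m_0}\Big(1-\sqrt{1-r_i^2}\Big)dv\le v_i+v_i\int_1^\infty\Big(1-\sqrt{1-s^{-2}}\Big)ds=\frac\pi2v_i.
\]
Moreover $\int_{\mu_i}^{m_0}r_i\le4c_i\int_0^1v^{1/n-1}dv=4nc_i$. Hence
\[
D_i\le\Big(\frac{4\pi}5+2\eps+16n\sqrt\eps\Big)c_i\le2.53\,c_i .
\]
As $|k|\le1.1$, we conclude that $3c_i-|k|D_i\ge c_i/5\ge\mu_i/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta$ correspond to $\eta=10^{-6}$ in Proposition~\ref{prop:stab}, and set $\eps_0:=\min\{\delta,10^{-7}\}$. After translating $K$, applying a linear map and dilating $\Lambda$, we may assume that $\El=B$ and $\lambda=1$. Then $w(\El)=1/\pi$. A minimizer $E$ of \eqref{eq:wulff} satisfies
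\begin{equation}\label{eq:upper}
P(E)\le P^\phi(E)\le w(K)\le\frac1\pi\Big(1+\frac{\eps_0}{n^2}\Big).
\end{equation}
Let $k$ and $b$ be given by Proposition~\ref{prop:stab}, and put $z:=k/2\pi\in\Lambda^\circ$. Approximate $E$ by polyhedral sets $E_j$ as in Section~\ref{sec:prel}, with slice functions $m_j$. Lemma~\ref{lem:local} applies to $E_j$ for large $j$, and gives
\[
2\pi w(K)\ge2\pi P^\phi(E)\ge|k|(s_++s_-)+\tfrac14\limsup_{j\to\infty}\big(\min m_j+1-\max m_j\big).
\]
If $s_+$ or $s_-$ were equal to $1+\eps$, the right-hand side would be at least $2+\eps$, against \eqref{eq:upper}. Thus $s_\pm=\phi(\pm e)$, and $|k|(s_++s_-)=2\pi(\phi(z)+\phi(-z))\ge2\pi w(K)$. We conclude that
\begin{equation}\label{eq:end}
P^\phi(E)=w(K),\qquad z\in\D(K),\qquad\min m_j\to0,\qquad\max m_j\to1.
\end{equation}
The first equality proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:prod}}\label{sec:prod}

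\subsection{Reduction to boxes}

\begin{lem}\label{lem:box}
Let $X$ and $Y$ be flat tori with surface tensions $\phi_X$ and $\phi_Y$, whose profiles $I_X$ and $I_Y$ are concave. Let $\phi(\xi,\xi'):=\phi_X(\xi)+\phi_Y(\xi')$ on $X\times Y$. If a function $\J$ satisfies $\J(M)=\J(1-M)$ and
\begin{equation}\label{eq:box}
b\,I_X(a)+a\,I_Y(b)\ge\J(ab)\qquad\text{for all }a,b\in(0,1],
\end{equation}
then $I^\phi\ge\J$ on $(0,1)$.
\end{lem}

\begin{proof}
Let $|E|=M$. Denote by $m(y)$ and $\ell(x)$ the volumes of the slices of $E$ at $y\in Y$ and at $x\in X$. Since $\phi$ is a sum, slicing gives
\[
P^\phi(E)\ge\int_YI_X(m)+\int_XI_Y(\ell).
\]
Set $m^*(s):=|\{m>s\}|$ for $s\in(0,1)$. For $b\in[0,1]$ and $A:=\{\ell>b\}$,
\[
\int_X(\ell-b)_+\le\int_Y\min\{m,|A|\}-b|A|=\int_0^{|A|}(m^*-b)\le\int_0^1(m^*-b)_+.
\]
Both $\ell$ and $m^*$ have mean $M$, so concavity yields $\int_XI_Y(\ell)\ge\int_0^1I_Y(m^*)$. Let $\theta$ be the law of $m^*$. Then $s\mapsto\theta((s,1])$ is the decreasing rearrangement of $m$, and hence
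\[
P^\phi(E)\ge\Phi(\theta):=\int_0^1I_X\big(\theta((s,1])\big)\,ds+\int I_Y\,d\theta.
\]
The functional $\Phi$ is concave. Every probability measure on $[0,1]$ with mean $M$ is a mixture of measures with mean $M$ supported on at most two points. So it suffices to consider $\theta=(1-a)\delta_{b_1}+a\delta_{b_2}$, with $0<a<1$ and $b_1\le b_2$, for which
\[
\Phi(\theta)=(b_2-b_1)I_X(a)+(1-a)I_Y(b_1)+aI_Y(b_2).
\]
For fixed $a$, this is concave on the segment $\{0\le b_1\le b_2\le1,\ (1-a)b_1+ab_2=M\}$. At an endpoint we have $b_1=b_2$, $b_1=0$ or $b_2=1$. The value of $\Phi$ is then the left-hand side of \eqref{eq:box} at $(1,M)$, $(a,b_2)$ or $(1-a,1-b_1)$, respectively. The product of the two entries is $M$ or $1-M$, so $\Phi(\theta)\ge\J(M)$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Let $\J(M)$ be the right-hand side of \eqref{eq:prod}, extended by $\J(0)=\J(1)=0$. It is concave and symmetric about $1/2$. Let $I_i$ be the profile of the $i$-th factor. It is given by Theorem~\ref{thm:BF} if $n_i=2$, and it equals $w(K_i)$ on $(0,1)$ if $n_i=1$. In particular $\J\le I_i$. We proceed in three steps.

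\step{Step one (upper bound)} let $M\le1/2$, let $\mathbf d$ be optimal, and put $\tau:=(\beta(\mathbf d)/M)^{1/d}$. Then $\J(M)=Md\tau$, $M_i=\beta_i(d_i)\tau^{-d_i}$ and $\prod_iM_i=M$. Suppose $d_i\ne0$, and let $d':=d-d_i$. If $d'=0$, then $M_i=M$. Otherwise, replacing $d_i$ by $0$ gives $d\tau\le d'\tau M_i^{-1/d'}$, that is,
\[
M_i\le(1+d_i/d')^{-d'}\le\frac1{1+d_i}.
\]
In both cases $M_i\le1/2$ and $I_i(M_i)\le d_i\tau M_i$. Let $E_i$ be a minimizer of volume $M_i$ in the $i$-th factor, or the whole factor if $d_i=0$. Then
\begin{equation}\label{eq:up}
P^\phi(E_1\times\dots\times E_p)=M\sum_{d_i\ne0}\frac{I_i(M_i)}{M_i}\le\J(M).
\end{equation}
Thus $I^\phi\le\J$. Once the opposite inequality is known, equality holds in \eqref{eq:up}, and Theorem~\ref{thm:BF} shows that the $E_i$ can be chosen as in the statement.

By concavity $I_i(M_i)/M_i\ge2I_i(1/2)$. Distinguishing whether $\mathbf d$ has one or several nonzero entries, we also deduce from \eqref{eq:up} that
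\begin{equation}\label{eq:star}
\J(M)\ge\min_i\min\{I_i(M),\,4MI_i(1/2)\}\qquad\text{for }M\le1/2.
\end{equation}

\step{Step two (boxes with a short side)} we prove $I^\phi\ge\J$ by induction on $p$, the case $p=1$ being known. Let $X$ be the product of the first $p-1$ factors, and let $Y$ be the last one. Then $I_X$ and $I_Y$ are given by \eqref{eq:prod}, and both are at least $\J$. By Lemma~\ref{lem:box} it suffices to check \eqref{eq:box}, which is clear if $a=1$ or $b=1$. Let $a,b<1$ and $M:=ab$. Choosing optimal multi-indices in $X$ and in $Y$, we write
\[
I_X(a)=q\,\beta^{1/q}\min\{a,1-a\}^{1-1/q},\qquad I_Y(b)=l\,\gamma^{1/l}\min\{b,1-b\}^{1-1/l}.
\]
Suppose $\min\{a,b\}\le1/2$, say $a\le1/2$; the two factors play the same role in this step. Then $M\le1/2$. The function $h(s):=q(\beta s/M)^{1/q}$ is concave, with $h(b)=I_X(a)/a$ and $h(1)\ge\J(M)/M$. By the arithmetic-geometric mean inequality, for every $s>0$,
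\begin{equation}\label{eq:amgm}
h(s)+l(\gamma/s)^{1/l}\ge(q+l)(\beta\gamma/M)^{1/(q+l)}\ge\J(M)/M.
\end{equation}
If $b\le1/2$, this is \eqref{eq:box} for $s=b$. If $b>1/2$, let $t:=(1-b)/b\in(0,1)$, so that $b=t(1-b)+(1-t)$. By concavity and \eqref{eq:amgm},
\[
\frac{I_X(a)}a+\frac{I_Y(b)}b\ge t\Big(h(1-b)+l\Big(\frac\gamma{1-b}\Big)^{1/l}\Big)+(1-t)h(1)\ge\frac{\J(M)}M .
\]

\step{Step three (boxes with two long sides)} let $x:=1-a$ and $y:=1-b$ belong to $(0,1/2)$, and set $s:=1-ab=x+y-xy$. We have to show that
\[
G(x):=(1-y)\J(x)+(1-x)I_Y(y)\ge\J(s).
\]
Let $j_0:=\J(1/2)=\max\J$. If $I_Y(y)=w(K_p)$, then $G(x)\ge j_0\big(2(1-y)x+1-x\big)\ge j_0$, and we are done.

Otherwise $I_Y(y)=c\sqrt y$, where $c\sqrt v\ge\J(v)$ for all $v\le1/2$. For fixed $y$ the function $G$ is concave, and $G(1/2)\ge j_0(1-y+\sqrt{y/2})\ge j_0$. Hence the case $s>1/2$ follows from the case $s=1/2$, and we may assume $s\le1/2$. Put $j:=\J(s)$ and $u:=\sqrt{y/s}\in(0,1)$. Then
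\[
I_Y(y)\ge ju,\qquad(1-y)x=s(1-u^2),\qquad1-x=\frac{1-s}{1-y}.
\]

If $s\le1/3$, we use $\J(x)\ge jx/s$, which gives $G(x)/j\ge1-u^2+(1-x)u$. This is at least $1$, because $(1-v)\sqrt v$ is increasing on $[0,1/3]$ and therefore $1-x\ge u$.

Let $1/3\le s\le1/2$. Since $I_i(x)\ge\sqrt{x/s}\,I_i(s)\ge j\sqrt{x/s}$ and $I_i(1/2)\ge j$, inequality \eqref{eq:star} gives two possibilities.
\begin{itemize}
\item If $\J(x)\ge4xj$, then
\[
\frac{G(x)}j-1\ge4s(1-u^2)-\frac{(1-u)(1+su)}{1-su^2}\ge0,
\]
because $(1+u)(1-su^2)\ge(1+u)(1-u/2)\ge1$ and $4s\ge1+su$.
\item If $\J(x)\ge j\sqrt{x/s}$, it suffices to show that $(1-y)\sqrt x+(1-x)\sqrt y\ge\sqrt s$. The difference of the squares of the two sides is
\[
2(1-s)\sqrt{xy}-xy(3-x-y)\ge\sqrt{xy}\,\big(1-3\sqrt{xy}\big).
\]
This is positive, since $2\sqrt{xy}-xy\le s\le1/2$ forces $\sqrt{xy}<1/3$.\qedhere
\end{itemize}
\end{proof}

\section{Additional remarks and examples}\label{sec:ex}

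We first show that the planar theorem does not extend to all symmetric bodies.

\begin{prop}\label{prop:cube}
For every $n\ge3$ there is a lattice such that $K=[-1,1]^n$ satisfies $\sup_MI^\phi(M)<w(K)$. For $n=3$ and $M=1/2$, moreover, no minimizer is a droplet, the complement of a reflected droplet, or a set invariant under the translations along a line. The same holds for all symmetric convex bodies close enough to $K$.
\end{prop}

\begin{proof}
Let $n=3$ and $\Lambda:=38\Z^3+\Z(1,11,7)$, so that $\det\Lambda=1444$. This lattice is invariant under cyclic permutations of the coordinates, and it contains $(10,-4,-6)$. Up to scaling, $\Lambda^\circ$ is the lattice of Minkowski's densest lattice packing of octahedra.

We have $38\Lambda^\circ=\{q\in\Z^3:q_1+11q_2+7q_3\equiv0\bmod38\}$, and $\|q\|_1$ is even on this lattice. For $|q_2|+|q_3|=1,2,3,4$, the distance of $11q_2+7q_3$ from $38\Z$ is at least $7,4,3,2$, respectively. Hence $\|q\|_1\ge6$ for $q\ne0$, with equality at $(-2,3,1)$. Since $\phi=\|\cdot\|_1$, we get $w(K)=12/38=456/1444$.

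For $j=1,\dots,9$, the vectors $j(11,7)$ are congruent modulo $38$ to
\[
(11,7),\ (-16,14),\ (-5,-17),\ (6,-10),\ (17,-3),\ (-10,4),\ (1,11),\ (12,18),\ (-15,-13).
\]
So every nonzero vector of $\Lambda$ has a coordinate of modulus at least $10$, and $(0,10)^3$ embeds in $\T_\Lambda$.

For $6\le s\le9$, let $G_s$ be the union of the cube $[0,s]^3$, the box $[s,10]\times[0,s-4]\times[0,s-6]$, and the two images of this box under cyclic permutations. The far face of the first box lies on a face of $[0,s]^3+(10,-4,-6)$, and similarly for the other two. Before division by $1444$, the perimeter of $G_s$ in the torus is therefore at most
\[
6s^2+12(10-s)(s-5)-6(s-4)(s-6)=456-12(10-s)^2\le444.
\]
Its volume $s^3+3(10-s)(s-4)(s-6)$ goes from $216$ to $774>1444/2$. Smaller volumes are enclosed by cubes of area at most $216$. By symmetry, $I^\phi\le444/1444<w(K)$ on $(0,1)$. For $n>3$ we take the lattice $\Lambda\times\Z^{n-3}$, which leaves the width unchanged, and the products of these sets with the new factors.

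Let $n=3$ and $M=1/2$. A droplet has perimeter $6\cdot722^{2/3}/1444>w(K)$. A set invariant along a line is invariant under a circle subgroup, so it is the preimage of a set in a two-dimensional quotient torus. Its perimeter is the one associated with the projection of $K$, which is symmetric and has lattice width at least $w(K)$. By Theorem~\ref{thm:BF} this perimeter is at least $w(K)$. The gap between $444$ and $456$ persists under small perturbations of $K$, which proves the last assertion.
\end{proof}

Next we show that the order $n^{-2}$ in \eqref{eq:hyp} cannot be improved.

\begin{prop}\label{prop:sharp}
For every $n\ge50$ there are a lattice and a symmetric convex body $K$, with $B\subset K\subset(1+2500/n^2)B$, such that $I^\phi(M)<w(K)$ for all $M\in(0,1)$.
\end{prop}

\begin{proof}
Let $d:=n-1$, and let $\kappa_d\le(2\pi\eu/d)^{d/2}$ be the volume of the unit ball of $\R^d$. By the Minkowski--Hlawka theorem \cite{GL87} there is a lattice in $\R^d$, of determinant at most $2^d\kappa_d$, with no nonzero vector shorter than $2$. Let $\Lambda'$ be its polar lattice, and let $R:=d/(8\pi\eu)$. The ball of radius $R$ in $\T_{\Lambda'}$ has normalized volume at most $(2R)^d\kappa_d^2\le2^{-d}$.

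Let $\Lambda:=\Z\times\Lambda'$ and $\gamma:=1/(2R^2)\le2500/n^2\le1$, and set
\[
\phi(\xi):=\max\{|\xi|,(1+\gamma)|\xi_1|\}.
\]
Then $B\subset K\subset(1+\gamma)B$ and $w(K)=2(1+\gamma)$. For $c\in[0,1/2]$ define
\[
h(x'):=\min\Big\{c,\Big(\frac{\dist(x',0)}R-\frac12\Big)_+\Big\},\qquad E:=\{(x_1,x'):\dist(x_1,\Z)<h(x')\}.
\]
As $c$ varies, $|E|$ takes every value in $(0,1/2]$. Since $|\nabla h|^2\le2\gamma$, we have $\phi(\pm1,-\nabla h)=1+\gamma$. As $h$ vanishes near the origin,
\[
P^\phi(E)\le2(1+\gamma)\,|\{h>0\}|<w(K).
\]
The volumes $M>1/2$ follow by symmetry.
\end{proof}

\begin{rem}\label{rem:cross}
Let $K$ be the cross-polytope and $\Lambda=\Z^n$, so that $\phi=\|\cdot\|_\infty$ and $w(K)=2$. The set $\{\sum_i\dist(x_i,\Z)<n/4\}$ has volume $1/2$; compare \cite{BL90}. By the coarea formula its perimeter is twice the density at $n/2$ of a sum of $n$ independent uniform variables on $[0,1]$. Hyperplane sections of the unit cube have volume at most $\sqrt2$ by a theorem of Ball \cite{Bal86}, so this density is at most $\sqrt{2/n}$. Thus $I^\phi(1/2)\le\sqrt{2/n}\,w(K)$, which matches \eqref{eq:john} up to a factor $\sqrt2$.
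\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop:cheeger} uses flatness only to bound $(\log j_x)'$ by its value at $t=0$. By the Riccati inequality the same bound holds on every closed connected manifold with nonnegative Ricci curvature. On such a manifold the spectral gap $\lambda$ and the Cheeger constant $h:=\inf_{M\le1/2}I(M)/M$ therefore satisfy
\[
\lambda\le\frac{\pi^2}4h^2,
\]
and every flat torus gives equality. This is the optimal form of Buser's inequality \cite{Bus82} in this setting. The bound $\lambda\le\pi h^2$ was obtained, for more general spaces, by De Ponti and Mondino \cite{DM21}.
\end{rem}

\section{On the uniqueness of minimizers}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
We treat the two implications separately.

\step{Step one (sufficiency)} let $z$ and $v$ be as in the statement. As in \cite{BF26}, we corrugate one side of the lamella. For small $\tau>0$ set
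\[
E_\tau:=\big\{x:z\cdot x\in\big(0,M-\tau\sin(2\pi v\cdot x)\big)+\Z\big\}.
\]
The pair $(z\cdot x,v\cdot x)$ is uniformly distributed in $\R^2/\Z^2$. Hence $|E_\tau|=M$ and
\[
P^\phi(E_\tau)=\phi(-z)+\int_0^1\phi\big(z+2\pi\tau\cos(2\pi s)\,v\big)\,ds=w(K).
\]
These minimizers are not lamellae, and no two of them are translates of each other.

\step{Step two (necessity)} assume that no such pair $z,v$ exists, and let $E$ be a minimizer. We use the notation of the proof of Theorem~\ref{thm:main}, and in particular \eqref{eq:end}. Let $A_j^+\subset\R/2\pi\Z$ be the open arc that runs, in the increasing direction, from a maximum point of $m_j$ to a minimum point. Let $A_j^-$ be the complementary open arc. Denote by $\Sigma_j^\pm$ the image, under the normal map, of the normalized surface measure of $\partial E_j\cap\{k\cdot x\in A_j^\pm\}$.

Along a subsequence, the measures $\Sigma_j^\pm$ converge weakly to measures $\Sigma^\pm$ on the sphere. We may also assume that the arcs converge to open arcs $A^\pm$, possibly empty, which cover the circle except for at most two points. By \eqref{eq:slice} and \eqref{eq:end},
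\[
\int\nu\,d\Sigma^\pm=\pm z,\qquad\int\phi\,d\Sigma^++\int\phi\,d\Sigma^-=\phi(z)+\phi(-z).
\]
Jensen's inequality then forces $\int\phi\,d\Sigma^\pm=\phi(\pm z)$.

Let $V$ be the linear span of the support of $\Sigma^+$; it contains $z$. Any $v\in V$ can be written as $\int\chi(\nu)\,\nu\,d\Sigma^+$ with $\chi$ linear. For small $|t|$ we have $1+t\chi\ge0$ on the sphere, so
\[
\phi(z+tv)\le\int(1+t\chi)\,\phi\,d\Sigma^+=\phi(z)+t\int\chi\phi\,d\Sigma^+.
\]
Equality holds at $t=0$ and the left-hand side is convex in $t$, so it is affine near $0$. By our assumption, $V\cap\Lambda^\circ\subset\R z$.

Now let $\xi\in V^\perp$. By lower semicontinuity, the variation of $\1_E$ in the direction $\xi$ on $\{k\cdot x\in A^+\}$ is at most $\int|\xi\cdot\nu|\,d\Sigma^+=0$. Since $\xi\cdot k=0$, the function $\1_E(x)\1_{A^+}(k\cdot x)$ is invariant under the translations by $V^\perp$. Its Fourier coefficients are thus supported in $V\cap\Gamma\subset\R k$, and it depends only on $k\cdot x$. The same argument applies to $A^-$, because $-z\in\D(K)$.

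Therefore $E=\{k\cdot x\in S\}$ up to a null set, where $S$ is a finite union of disjoint closed arcs. Each arc contributes $w(K)$ to the perimeter, so there is exactly one, and $E$ is a translate of $L^z_M$.
\end{proof}

\begin{thebibliography}{HHM99}

\bibitem[AFM13]{AFM13} E.~Acerbi, N.~Fusco, M.~Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[Bal86]{Bal86} K.~Ball, \emph{Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. 97 (1986), 465--473.

\bibitem[Bay04]{Bay04} V.~Bayle, \emph{A differential inequality for the isoperimetric profile}, Int. Math. Res. Not. (2004), 311--342.

\bibitem[Ben15]{Ben15} B.~Benson, \emph{Sturm--Liouville estimates for the spectrum and Cheeger constant}, Int. Math. Res. Not. (2015), 7510--7551.

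\bibitem[BL90]{BL90} B.~Bollob\'as, I.~Leader, \emph{An isoperimetric inequality on the discrete torus}, SIAM J. Discrete Math. 3 (1990), 32--37.

\bibitem[BL91]{BL91} B.~Bollob\'as, I.~Leader, \emph{Edge-isoperimetric inequalities in the grid}, Combinatorica 11 (1991), 299--314.

\bibitem[BF26]{BF26} M.~Bonacini, A.~Fiorini, \emph{The periodic Wulff problem in two dimensions}, arXiv:2609.06584.

\bibitem[Bus82]{Bus82} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem[CL12]{CL12} M.~Cicalese, G.~P.~Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem[DLL26]{DLL26} B.~Deng, J.~Li, Y.~Liu, \emph{Relative isoperimetry in the three-dimensional cube: classification and quantitative stability}, arXiv:2610.08644.

\bibitem[DM21]{DM21} N.~De Ponti, A.~Mondino, \emph{Sharp Cheeger--Buser type inequalities in $\mathsf{RCD}(K,\infty)$ spaces}, J. Geom. Anal. 31 (2021), 2416--2438.

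\bibitem[DS24]{DS24} S.~Diskin, W.~Samotij, \emph{Isoperimetry in product graphs}, arXiv:2407.02058.

\bibitem[Gla24]{Gla24} F.~Glaudo, \emph{On the isoperimetric profile of the hypercube}, arXiv:2305.20051.

\bibitem[Gro99]{Gro99} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem[GL87]{GL87} P.~M.~Gruber, C.~G.~Lekkerkerker, \emph{Geometry of numbers}, 2nd ed., North-Holland, 1987.

\bibitem[Had72]{Had72} H.~Hadwiger, \emph{Gitterperiodische Punktmengen und Isoperimetrie}, Monatsh. Math. 76 (1972), 410--418.

\bibitem[HK78]{HK78} E.~Heintze, H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem[HHT26]{HHT26} L.~Heller, S.~Heller, M.~Traizet, \emph{The enclosed volume for periodic constant mean curvature surfaces}, arXiv:2601.14935.

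\bibitem[HHM99]{HHM99} H.~Howards, M.~Hutchings, F.~Morgan, \emph{The isoperimetric problem on surfaces}, Amer. Math. Monthly 106 (1999), 430--439.

\bibitem[Mag12]{Mag12} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[Mil24]{Mil24} E.~Milman, \emph{Isoperimetric inequalities on slabs with applications to cubes and Gaussian slabs}, arXiv:2403.06602.

\bibitem[Mil26]{Mil26} E.~Milman, \emph{Spectral and isoperimetric bounds on flat tori}, arXiv:2608.13052.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The isoperimetric conjecture for the cubic flat three-torus}, preprint, 2026, github.com/openai/math.

\bibitem[Ros05]{Ros05} A.~Ros, \emph{The isoperimetric problem}, in: Global theory of minimal surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.

\bibitem[Yu26]{Yu26} L.~Yu, \emph{Dimension-free isoperimetry near Gaussian contact points}, arXiv:2610.18351.

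\end{thebibliography}

\end{document}
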